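\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{KeyEstimate}{Key Estimate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E_\Omega}
\newcommand{\dd}{\mathrm d}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\barS}{\overline{\boldsymbol S}}
\newcommand{\bm}{{\boldsymbol m}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bh}{{\boldsymbol h}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bzero}{{\boldsymbol 0}}

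\begin{document}

\title[Mean-field bounds via one sublattice]
{A short proof of the Biskup--Chayes mean-field bound via integration over one sublattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nearest-neighbor ferromagnets on $\Z^d$, $d\ge3$, with bounded $n$-component spins. Biskup and Chayes proved that the magnetization of such a system minimizes the mean-field free-energy function up to an explicit error of order $n/d$. We give a short proof of their theorem. It consists in integrating out the spins of one sublattice of a torus and applying Gaussian domination to the result; no infinite-volume Gibbs states or two-point functions are needed. The proof also removes the factor $n$ from the error. As a consequence, above a fixed dimension the magnetization of the $q$-state Potts model is discontinuous in the temperature for every $q\ge3$.
\end{abstract}

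\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec1}

\subsection{Motivation and outline}
In mean-field theory, a first-order transition occurs when two minima of a free-energy function, separated by a barrier, exchange their order. Biskup and Chayes~\cite{BC} showed how to transfer this picture to short-range systems. By their Main Theorem, the mean-field free-energy function, evaluated at the true magnetization, is close to its minimum. Once the barrier is higher than the error, the magnetization can cross it only by a jump.

The proof in~\cite{BC} bounds the error by a nearest-neighbor covariance in an infinite-volume Gibbs state, bounds that covariance by the variance of the local field, and controls the variance by the infrared bound of~\cite{FSS}. The same scheme is used for long-range interactions in~\cite{BCC} and in the lecture notes~\cite{Biskup}; see~\cite{Chayes} for an extension to low dimensions. There are also general estimates on the accuracy of the mean-field \emph{free energy} that do not require reflection positivity, e.g.,~\cite{JKM,Eldan,Augeri,DM}. An estimate on the free energy alone, however, controls only the convex envelope of the free-energy function, and the envelope has no barrier.

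Here we take a more direct route. When the spins on one sublattice are integrated out, each leaves behind the logarithm of a Laplace transform in its local field. Gaussian domination, the inequality from which the infrared bound is usually derived, is a bound on exactly such Laplace transforms. Used in this form, it produces the required error term in one step.

The rest of Section~\ref{sec1} fixes the setting and states the results. Section~\ref{sec2} records an application to the Potts model, which is proved in Section~\ref{sec4}. The entire proof of the Main Theorem, including that of Gaussian domination, is in Section~\ref{sec3}. It quotes only two textbook results: the existence of the free energy and a theorem on gradients of convex functions.

\subsection{Models under study}
We use the setting and notation of~\cite{BC}. Let $\E$ be a real vector space of dimension $n<\infty$ with inner product $(\cdot\,,\cdot)$, let $\mu$ be a Borel probability measure with compact support $\Omega\subset\E$, and put $\kappa=\max_{\bs\in\Omega}|\bs|^2$. The spins $\bS_x\in\Omega$ are \emph{a priori} independent with law~$\mu$ and interact through
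\begin{equation}\label{Ham}
\beta H=-\frac J{2d}\sum_{\langle x,y\rangle}(\bS_x,\bS_y)-\sum_x(\bb,\bS_x),
\end{equation}
where $J\ge0$, $\bb\in\E$ and each nearest-neighbor bond $\langle x,y\rangle$ is counted once.

We work on the torus $\T_L=(\Z/L\Z)^d$, with $L\ge4$ even, which has $N=L^d$ sites. Let $Z_L=Z_L(J,\bb)=\int e^{-\beta H}\prod_x\mu(\dd\bS_x)$ and let $\langle-\rangle_L$ be the associated Gibbs expectation. The local and global averages of the spins are
\begin{equation}
\bm_x=\frac1{2d}\sum_{y\sim x}\bS_y\quad\text{and}\quad\barS=\frac1N\sum_{x\in\T_L}\bS_x.
\end{equation}
The free energy
\begin{equation}
F(J,\bb)=-\lim_{L\to\infty}\frac1N\log Z_L(J,\bb)
\end{equation}
exists for all $(J,\bb)\in\R\times\E$, does not depend on the boundary conditions, and is finite and concave, hence continuous; see~\cite{Ruelle}.

Let $\mathscr K_\star(J,\bb)$ be the subdifferential of $-F$, that is, the compact convex set of pairs $[e_\star,\bm_\star]$ for which
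\begin{equation}\label{subdiff}
F(J,\bb)-F(J',\bb')\ge e_\star(J'-J)+(\bm_\star,\bb'-\bb)\quad\text{for all }J',\bb'.
\end{equation}
The set $\mathscr M_\star(J,\bb)$ of \emph{extremal magnetizations} consists of the second components of the extreme points of $\mathscr K_\star(J,\bb)$.\footnote{The defining inequality is printed in~\cite{BC} with the opposite sign of $[e_\star,\bm_\star]$. The sign in \eqref{subdiff} is the one for which $\bm_\star$ is the expected spin, as it is throughout that paper.}

\subsection{Mean-field formalism}
For $\bh,\bm\in\E$, the cumulant generating function and the entropy are
\begin{equation}\label{GS}
G(\bh)=\log\int e^{(\bs,\bh)}\mu(\dd\bs)\quad\text{and}\quad
S(\bm)=\inf_{\bh\in\E}\bigl\{G(\bh)-(\bm,\bh)\bigr\}.
\end{equation}
Note that $G$ is $\sqrt\kappa$-Lipschitz, that $S\le0$, and that $S=-\infty$ outside the convex hull $\conv(\Omega)$. The mean-field free-energy function and its dual version are
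\begin{equation}\label{PhiPsi}
\varPhi_{J,\bb}(\bm)=-\frac J2|\bm|^2-(\bb,\bm)-S(\bm),\qquad
\varPsi_{J,\bb}(\bm)=\frac J2|\bm|^2-G(J\bm+\bb).
\end{equation}
(The second function appears in~\cite{BC} in the analysis of the nematic model.) As a supremum of continuous functions, $\varPhi_{J,\bb}(\bm)$ is jointly lower semicontinuous in $(J,\bb,\bm)$.

\subsection{Main results}
We start with two consequences of Jensen's inequality. The first is the classical variational bound. The second comes from integrating out a sublattice.

\begin{theorem}\label{thm1}
Let $J\ge0$ and $\bb\in\E$. For all $\bm\in\E$,
\begin{equation}\label{lower}
F(J,\bb)\le\varPsi_{J,\bb}(\bm)\le\varPhi_{J,\bb}(\bm),
\end{equation}
and, for all $\bh\in\E$,
\begin{equation}\label{upper}
\frac2N\log Z_L\le G(\bh)-\bigl(\bh-\bb,\langle\barS\rangle_L\bigr)
+\bigl\langle G(J\bm_0+\bb)\bigr\rangle_L.
\end{equation}
\end{theorem}

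To state the principal result, let $\widehat D(k)=1-\frac1d\sum_{j=1}^d\cos k_j$ and
\begin{equation}\label{Id}
I_d=\int_{[-\pi,\pi]^d}\frac{\dd^dk}{(2\pi)^d}\frac{[1-\widehat D(k)]^2}{\widehat D(k)},
\qquad
I_{d,L}=\frac1N\sum_{k\ne0}\frac{[1-\widehat D(k)]^2}{\widehat D(k)},
\end{equation}
where $k$ in the sum ranges over $\frac{2\pi}L\Z^d\cap(-\pi,\pi]^d$. The integrand is continuous away from the origin and at most a constant times $|k|^{-2}$. For $d\ge3$, dominated convergence therefore gives $I_{d,L}\to I_d$ as $L\to\infty$.

\begin{MainTheorem}
Let $d\ge3$, $J\ge0$, $\bb\in\E$ and $\bm_\star\in\mathscr M_\star(J,\bb)$. Then
\begin{equation}\label{main}
\varPhi_{J,\bb}(\bm_\star)\le F(J,\bb)+J\frac\kappa2I_d
\le\inf_{\bm\in\conv(\Omega)}\varPhi_{J,\bb}(\bm)+J\frac\kappa2I_d.
\end{equation}
\end{MainTheorem}

The Main Theorem of~\cite{BC} is the inequality between the outer terms of \eqref{main}, under the same hypotheses, with the larger error $Jn\frac\kappa2I_d$. In our proof the error comes from the last term in \eqref{upper}, by way of the following bound.

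\begin{KeyEstimate}
For all $J\ge0$ and all $\bb,\bh\in\E$,
\begin{equation}\label{key}
\bigl\langle G\bigl(\bh+J(\bm_0-\barS)\bigr)\bigr\rangle_L\le G(\bh)+J\frac\kappa2I_{d,L}.
\end{equation}
\end{KeyEstimate}

Wherever $F$ is differentiable, $\barS$ concentrates at a single value, and \eqref{lower}, \eqref{upper} and \eqref{key} add up to \eqref{main}. The remaining parameter values are reached by semicontinuity.

\subsection{Comparison with the original argument}
Several parts of the proof in~\cite{BC} are no longer needed. These are the solvability of $\nabla G(\bh)=\bm$ (Lemma~3.1 there), the DLR equations and boundary terms, the infinite-volume infrared bound with its zero mode removed (Lemma~3.2), the construction of Gibbs states obeying that bound (second half of Lemma~3.3, and Corollary~3.4), and the Hessian estimate that turns a variance into a covariance. The factor $n$ arose there from summing the infrared bound over a basis of~$\E$. In \eqref{key}, we instead \emph{average} over directions with respect to~$\mu$.

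Two ideas are retained from~\cite{BC}: the use of Jensen's inequality with a free parameter~$\bh$, which we apply to a marginal of the Gibbs measure, and the approximation of extreme subgradients by gradients. Conditioning on one side of a bipartite graph is a familiar device, for instance in Kahn's entropy method~\cite{Kahn}. Gaussian domination is due to Fr\"ohlich, Simon and Spencer~\cite{FSS}. What we add is the combination of \eqref{upper} with \eqref{key}. Since it relies on the lattice being bipartite, it does not cover the long-range models of~\cite{BCC}.

\section{Results for the Potts model}\label{sec2}

In the $q$-state Potts model, $\mu$ is uniform on vectors $\bv_1,\dots,\bv_q$ satisfying $(\bv_k,\bv_\ell)=\delta_{k\ell}-\frac1q$. Thus $n=q-1$ and $\kappa=\frac{q-1}q$. We take $\bb=\bzero$ and define the normalized spontaneous magnetization by
\begin{equation}\label{theta}
\theta(J)=\kappa^{-1/2}\max\bigl\{|\bm|\colon[e,\bm]\in\mathscr K_\star(J,\bzero)\bigr\}.
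\end{equation}
A discontinuous transition was established for $q$ large depending on~$d$ in~\cite{KS}, and for $d$ large depending on $q\ge3$ in~\cite{BC}; see also the survey~\cite{DC}. As pointed out in~\cite[Section~2.1]{BC}, the factor $n$ prevents one from choosing the dimension uniformly in~$q$. The bound \eqref{main} removes this obstacle. Put
\begin{equation}\label{delta}
\theta_{\rm c}=\frac{q-2}{q-1},\qquad t=\frac12\log(q-1),\qquad
\delta_q=\theta_{\rm c}^2\Bigl(\frac{\log\cosh t}{2t\tanh t}-\frac14\Bigr).
\end{equation}

\begin{theorem}[Potts model]\label{Potts}
Let $q\ge3$ and $d\ge3$ be such that $I_d<\delta_q$. Then $\theta(0)=0$ and $\theta(J)>\theta_{\rm c}/2$ for large~$J$, but $\theta(J)\ne\theta_{\rm c}/2$ for all $J\ge0$. In particular, $\theta$ is discontinuous. Moreover, there is a $d_0$ such that $I_d<\delta_q$ for all $d\ge d_0$ and all $q\ge3$.
\end{theorem}

As in~\cite{BC}, the argument does not show that $\theta$ vanishes below the jump.

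\section{Proofs of mean-field bounds}\label{sec3}

\subsection{Convexity estimates}
Jensen's inequality is used twice: first in a product measure, and then in the Gibbs measure.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Choosing $\bh=J\bm+\bb$ in the infimum defining $S(\bm)$ gives $\varPsi_{J,\bb}(\bm)\le\varPhi_{J,\bb}(\bm)$. For the same $\bh$, let $E_\bh$ be the expectation under which the spins are independent with law $e^{(\bs,\bh)-G(\bh)}\mu(\dd\bs)$, and let $\ba=E_\bh\bS_0$. The torus has $dN$ bonds, so
\begin{align*}
\frac1N\log Z_L
&=G(\bh)+\frac1N\log E_\bh\exp\Bigl\{\frac J{2d}\sum_{\langle x,y\rangle}(\bS_x,\bS_y)-J\sum_x(\bm,\bS_x)\Bigr\}\\
&\ge G(\bh)+\frac J2|\ba|^2-J(\bm,\ba)\ \ge\ G(\bh)-\frac J2|\bm|^2=-\varPsi_{J,\bb}(\bm).
\end{align*}
Letting $L\to\infty$ proves \eqref{lower}.

For \eqref{upper}, split the sites by the parity of the sum of their coordinates. Every bond has exactly one even endpoint, so
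\[
-\beta H=\sum_{x\text{ odd}}(\bb,\bS_x)+\sum_{y\text{ even}}(J\bm_y+\bb,\bS_y),
\]
where the $\bm_y$ involve only odd spins. Integrating out the even spins, we find that the odd spins have density $e^W/Z_L$ with respect to their \emph{a priori} law, with
\[
W=\sum_{x\text{ odd}}(\bb,\bS_x)+\sum_{y\text{ even}}G(J\bm_y+\bb).
\]
Hence, for any $\bh\in\E$, Jensen's inequality and translation invariance yield
\begin{align*}
\frac N2G(\bh)-\log Z_L
&=\log\Bigl\langle\exp\Bigl\{\sum_{x\text{ odd}}(\bh,\bS_x)-W\Bigr\}\Bigr\rangle_L\\
&\ge\frac N2\Bigl[\bigl(\bh-\bb,\langle\barS\rangle_L\bigr)-\bigl\langle G(J\bm_0+\bb)\bigr\rangle_L\Bigr].
\end{align*}
This is \eqref{upper}.
\end{proof}

\subsection{Gaussian domination}
For a function $\bw$ on $\T_L$, write $(D\bw)_x=\bw_x-\frac1{2d}\sum_{y\sim x}\bw_y$. The next lemma is from~\cite{FSS}; its second-order expansion is the torus infrared bound that~\cite{BC} takes as an input. We include the standard proof, cf.~\cite{FILS} and~\cite[Theorem~5.6]{Biskup}.

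\begin{lemma}\label{GD}
For all $J\ge0$, $\bb\in\E$ and $\bw\colon\T_L\to\E$,
\begin{equation}\label{gd}
\Bigl\langle\exp\Bigl\{J\sum_x\bigl((D\bw)_x,\bS_x\bigr)\Bigr\}\Bigr\rangle_L
\le\exp\Bigl\{\frac J2\sum_x\bigl((D\bw)_x,\bw_x\bigr)\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
For $\bu\colon\T_L\to\E$, let
\[
\mathcal Z(\bu)=\int\prod_{\langle x,y\rangle}e^{-\frac J{4d}|(\bS_x-\bu_x)-(\bS_y-\bu_y)|^2}
\prod_xe^{\frac J2|\bS_x|^2+(\bb,\bS_x)}\mu(\dd\bS_x).
\]
Expanding the squares shows that $\mathcal Z(\bu)=Z_L$ for constant $\bu$ and that \eqref{gd} is equivalent to $\mathcal Z(\bw)\le Z_L$. Consider the finitely many $\bu$ with values in the range of~$\bw$. Among those that maximize $\mathcal Z$, pick one with the least number $B(\bu)$ of bonds on which $\bu_x\ne\bu_y$. It suffices to show that $B(\bu)=0$.

Suppose there is such a bond. The reflection $\vartheta$ exchanging its endpoints also exchanges two halves $\T^\pm$ of the torus, and the bonds between the halves have the form $\langle x,\vartheta x\rangle$ with $x\in\T^+$. Let $\bu^\pm$ be the $\vartheta$-invariant function that agrees with $\bu$ on~$\T^\pm$. On each bond $\langle x,\vartheta x\rangle$ use the identity
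\[
e^{-\frac J{4d}|\ba-\ba'|^2}=E\bigl[e^{i(\bxi_x,\ba)}e^{-i(\bxi_x,\ba')}\bigr],
\]
where the $\bxi_x$ are independent centered Gaussian vectors with covariance $\frac J{2d}\,\mathrm{Id}$. Given the $\bxi_x$, the integral factors over the two halves, and so
\[
\mathcal Z(\bu)=E\bigl[A(\bu^+)\overline{A(\bu^-)}\bigr]\quad\text{and}\quad
\mathcal Z(\bu^\pm)=E\bigl[|A(\bu^\pm)|^2\bigr].
\]
Here $A(\bu)$ is the integral, over the spins in $\T^+$, of the site and bond weights within $\T^+$ times the factors $e^{i(\bxi_x,\bS_x-\bu_x)}$. By the Cauchy--Schwarz inequality, $\mathcal Z(\bu)^2\le\mathcal Z(\bu^+)\mathcal Z(\bu^-)$, so both $\bu^+$ and $\bu^-$ are maximizers. But $B(\bu^+)+B(\bu^-)\le2B(\bu)-2$, contrary to the choice of~$\bu$.
\end{proof}

\begin{proof}[Proof of Key Estimate]
The operator $D$ multiplies $e^{ik\cdot x}$ by $\widehat D(k)$. Therefore the real function
\[
\varphi_x=\frac1N\sum_{k\ne0}\frac{1-\widehat D(k)}{\widehat D(k)}\,e^{ik\cdot x}
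\]
satisfies $(D\varphi)_x=\frac1{2d}\mathbf 1_{\{x\sim0\}}-\frac1N$ and $\sum_x\varphi_x(D\varphi)_x=I_{d,L}$. For $\bs\in\Omega$, Lemma~\ref{GD} with $\bw_x=\varphi_x\bs$ thus gives
\[
\bigl\langle e^{J(\bs,\,\bm_0-\barS)}\bigr\rangle_L\le e^{J\kappa I_{d,L}/2}.
\]
By Jensen's inequality and Fubini's theorem,
\[
\bigl\langle G\bigl(\bh+J(\bm_0-\barS)\bigr)\bigr\rangle_L
\le\log\int e^{(\bs,\bh)}\bigl\langle e^{J(\bs,\,\bm_0-\barS)}\bigr\rangle_L\,\mu(\dd\bs)
\le G(\bh)+J\frac\kappa2I_{d,L}.\qedhere
\]
\end{proof}

\subsection{Proof of Main Theorem}
The second inequality in \eqref{main} is contained in \eqref{lower}, so only the first one remains.

\begin{proof}[Proof of Main Theorem]
Suppose first that $F$ is differentiable at $(J,\bb)$, so that $\bm_\star=-\nabla_\bb F(J,\bb)$. Then
\begin{equation}\label{conc}
\lim_{L\to\infty}\bigl\langle|\barS-\bm_\star|\bigr\rangle_L=0,
\end{equation}
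by the usual exponential-moment argument. Indeed, for $\bv\in\E$ and $\epsilon>0$, the variable $X=(\bv,\barS-\bm_\star)$ obeys
\[
e^{\epsilon N\langle|X|\rangle_L}\le\sum_\pm\bigl\langle e^{\pm\epsilon NX}\bigr\rangle_L
=\sum_\pm\frac{Z_L(J,\bb\pm\epsilon\bv)}{Z_L(J,\bb)}\,e^{\mp\epsilon N(\bv,\bm_\star)}.
\]
Hence $\limsup_L\langle|X|\rangle_L\le\epsilon^{-1}\max_\pm\{F(J,\bb)-F(J,\bb\pm\epsilon\bv)\mp\epsilon(\bv,\bm_\star)\}$, which tends to zero as $\epsilon\downarrow0$. Letting $\bv$ run through a basis gives \eqref{conc}.

The Key Estimate with $\bh=J\bm_\star+\bb$ and the Lipschitz property of $G$ imply
\[
\bigl\langle G(J\bm_0+\bb)\bigr\rangle_L\le G(J\bm_\star+\bb)+J\frac\kappa2I_{d,L}
+J\sqrt\kappa\,\bigl\langle|\barS-\bm_\star|\bigr\rangle_L.
\]
Insert this into \eqref{upper}, let $L\to\infty$ using \eqref{conc}, and then take the infimum over the free parameter $\bh$ in \eqref{upper}. The result is
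\begin{align*}
-2F(J,\bb)&\le S(\bm_\star)+(\bb,\bm_\star)+G(J\bm_\star+\bb)+J\frac\kappa2I_d\\
&=-\varPhi_{J,\bb}(\bm_\star)-\varPsi_{J,\bb}(\bm_\star)+J\frac\kappa2I_d.
\end{align*}
Since $\varPsi_{J,\bb}(\bm_\star)\ge F(J,\bb)$ by \eqref{lower}, this proves \eqref{main} at points of differentiability.

Now let $J>0$ and $\bb$ be arbitrary. For a finite convex function $f$ on a Euclidean space, the subdifferential at $z$ is the closed convex hull of the set of all limits of $\nabla f(z_j)$, where $z_j\to z$ through points of differentiability~\cite[Theorem~25.6]{Rock}. This set of limits is compact, so its convex hull is already closed, and every extreme point of the subdifferential is such a limit. Taking $f=-F$, we obtain points of differentiability $(J_j,\bb_j)\to(J,\bb)$, with $J_j>0$, such that $-\nabla_\bb F(J_j,\bb_j)\to\bm_\star$. The first inequality in \eqref{main} holds at each of them. It survives the limit because $\varPhi$ is jointly lower semicontinuous and $F$ is continuous.

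Finally, let $J=0$. As $F(0,\cdot)=-G$, condition \eqref{subdiff} with $J'=0$ says that the infimum defining $S(\bm_\star)$ is attained at $\bh=\bb$. Thus $\varPhi_{0,\bb}(\bm_\star)=-G(\bb)=F(0,\bb)$.
\end{proof}

\section{Proofs of results for the Potts model}\label{sec4}

We omit $\bb=\bzero$ from the notation. Each $\bm\in\conv(\Omega)$ equals $\sum_kx_k\bv_k$ for a unique probability vector $(x_k)$, and then
\[
x_k=\frac1q+(\bv_k,\bm),\qquad|\bm|^2=\sum_kx_k^2-\frac1q,\qquad
-S(\bm)=\sum_kx_k\log(qx_k).
\]
The point $\theta_{\rm c}\bv_1$ has $x_1=\frac{q-1}q$, while $\frac12\theta_{\rm c}\bv_1$ corresponds to $(\frac12,a,\dots,a)$ with $a=\frac1{2(q-1)}$. Substituting, we get
\begin{equation}\label{values}
-S(\theta_{\rm c}\bv_1)=2t\tanh t\quad\text{and}\quad-S\bigl(\tfrac12\theta_{\rm c}\bv_1\bigr)=\log\cosh t.
\end{equation}
The second point maximizes the entropy on its sphere. This is a special case of a result in~\cite{HT}, and we give a direct proof.

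\begin{lemma}\label{sphere}
If $\bm\in\conv(\Omega)$ and $|\bm|=\frac12\theta_{\rm c}\sqrt\kappa$, then $-S(\bm)\ge\log\cosh t$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $x_k\le\frac1q+\frac12\kappa\theta_{\rm c}=\frac12$. Let $f(x)=x\log(qx)$ and let $Q$ be the quadratic polynomial with $Q(a)=f(a)$, $Q'(a)=f'(a)$ and $Q(\frac12)=f(\frac12)$. For $0<x\le\frac12$, the remainder formula for Hermite interpolation gives
\[
f(x)-Q(x)=\tfrac16f'''(\zeta)(x-a)^2\bigl(x-\tfrac12\bigr)
\]
for some $\zeta>0$. Since $f'''<0$, we have $f\ge Q$ on $[0,\frac12]$, and so $-S(\bm)\ge\sum_kQ(x_k)$. The last sum depends only on $|\bm|$. We may thus evaluate it at $(\frac12,a,\dots,a)$, where it equals $\log\cosh t$ by \eqref{values}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Potts}]
Since $\log\cosh t=\int_0^t\tanh s\,\dd s$ and $\tanh$ is increasing and strictly concave on $[0,\infty)$, we have
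\begin{equation}\label{ratio}
\frac14<\frac{\log\cosh t}{2t\tanh t}<\frac12.
\end{equation}
Hence $0<\delta_q<\frac14$. Also $\delta_q\to\frac14$ as $q\to\infty$, so $\inf_{q\ge3}\delta_q>0$. The existence of $d_0$ now follows from the asymptotics $I_d=(1+o(1))/(2d)$ as $d\to\infty$; see~\cite{BKLS}.

Assume $I_d<\delta_q$. By convexity of the norm, the maximum in \eqref{theta} is attained at an extreme point, so $|\bm_\star|^2=\kappa\theta(J)^2$ for some $\bm_\star\in\mathscr M_\star(J)$. At $J=0$ we have $\bm_\star=\nabla G(\bzero)=\bzero$. For $J>0$, we use $S\le0$ and take $\bm=\bv_1$ in \eqref{main} to get
\[
\theta(J)^2\ge1-I_d-\frac{2\log q}{J\kappa}.
\]
For large $J$ this exceeds $\frac14$, and therefore $\theta(J)>\theta_{\rm c}/2$.

Suppose that $\theta(J)=\theta_{\rm c}/2$ for some $J$. Put $\lambda=\frac14+I_d/\theta_{\rm c}^2$. The assumption $I_d<\delta_q$ reads $2\lambda t\tanh t<\log\cosh t$, and so $\lambda<1$ by \eqref{ratio}. Since $\varPhi_J(\bzero)=0$, we have $\inf\varPhi_J\le\lambda\varPhi_J(\theta_{\rm c}\bv_1)$. Lemma~\ref{sphere}, the Main Theorem and \eqref{values} then give
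\[
\log\cosh t-\frac{J\kappa}8\theta_{\rm c}^2\le\varPhi_J(\bm_\star)
\le\lambda\Bigl(2t\tanh t-\frac{J\kappa}2\theta_{\rm c}^2\Bigr)+\frac{J\kappa}2I_d.
\]
By the choice of $\lambda$, the terms containing $J$ cancel. What is left is $\log\cosh t\le2\lambda t\tanh t$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Augeri}
F.~Augeri, \emph{A transportation approach to the mean-field approximation}, arXiv:1903.08021.

\bibitem{Biskup}
M.~Biskup, \emph{Reflection positivity and phase transitions in lattice spin models}, in: Methods of Contemporary Mathematical Statistical Physics, Lecture Notes in Math.~1970, Springer, 2009, 1--86; arXiv:math-ph/0610025.

\bibitem{BC}
M.~Biskup and L.~Chayes, \emph{Rigorous analysis of discontinuous phase transitions via mean-field bounds}, Commun. Math. Phys. \textbf{238} (2003), 53--93; arXiv:math/0207242.

\bibitem{BCC}
M.~Biskup, L.~Chayes and N.~Crawford, \emph{Mean-field driven first-order phase transitions in systems with long-range interactions}, J.~Stat. Phys. \textbf{122} (2006), 1139--1193.

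\bibitem{BKLS}
J.~Bricmont, H.~Kesten, J.L.~Lebowitz and R.H.~Schonmann, \emph{A note on the Ising model in high dimensions}, Commun. Math. Phys. \textbf{122} (1989), 597--607.

\bibitem{Chayes}
L.~Chayes, \emph{Mean field analysis of low-dimensional systems}, Commun. Math. Phys. \textbf{292} (2009), 303--341.

\bibitem{DM}
N.~Deb and S.~Mukherjee, \emph{Fluctuations in mean-field Ising models}, arXiv:2005.00710.

\bibitem{DC}
H.~Duminil-Copin, \emph{Lectures on the Ising and Potts models on the hypercubic lattice}, arXiv:1707.00520.

\bibitem{Eldan}
R.~Eldan, \emph{Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation}, arXiv:1811.11530.

\bibitem{FILS}
J.~Fr\"ohlich, R.~Israel, E.H.~Lieb and B.~Simon, \emph{Phase transitions and reflection positivity.~I. General theory and long range lattice models}, Commun. Math. Phys. \textbf{62} (1978), 1--34.

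\bibitem{FSS}
J.~Fr\"ohlich, B.~Simon and T.~Spencer, \emph{Infrared bounds, phase transitions and continuous symmetry breaking}, Commun. Math. Phys. \textbf{50} (1976), 79--95.

\bibitem{HT}
P.~Harremo\"es and F.~Tops{\o}e, \emph{Inequalities between entropy and index of coincidence derived from information diagrams}, IEEE Trans. Inform. Theory \textbf{47} (2001), 2944--2960.

\bibitem{JKM}
V.~Jain, F.~Koehler and E.~Mossel, \emph{The mean-field approximation: information inequalities, algorithms, and complexity}, arXiv:1802.06126.

\bibitem{Kahn}
J.~Kahn, \emph{An entropy approach to the hard-core model on bipartite graphs}, Combin. Probab. Comput. \textbf{10} (2001), 219--237.

\bibitem{KS}
R.~Koteck\'y and S.B.~Shlosman, \emph{First-order phase transitions in large entropy lattice models}, Commun. Math. Phys. \textbf{83} (1982), 493--515.

\bibitem{Rock}
R.T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

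\bibitem{Ruelle}
D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results}, W.A.~Benjamin, 1969.

\end{thebibliography}

\end{document}
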